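\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of Gendler's theorem on Condorcet cycle elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a Condorcet cycle election, three candidates are ranked by voters whose ballots are all rotations of one order. Gendler \cite{gendler} considered neutral social welfare functions (SWFs) for such elections which obey Maskin's MIIA condition and are invariant under a transitive group of permutations of the voters. Using harmonic analysis on a slice of the Boolean cube, he proved that they are Borda rules whenever the number of voters is a multiple of three.

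We prove this theorem in about a page, using only inclusion--exclusion and the fact that a real symmetric matrix has an orthonormal eigenbasis. We also give short proofs of Gendler's two results on the remaining electorates: non-Borda SWFs exist, but the positively responsive ones are close to Borda. In the last result we improve the constant and remove the error term.
\end{abstract}

\section{Introduction}

Our setting is that of \cite{gendler}. There is a finite set $V$ of $n\geq 1$ voters, and there are three candidates $c_1,c_2,c_3$, indexed modulo $3$. A ballot $r$ lists the candidates from best to worst, and $r(c)$ is $2$, $1$ or $0$ according as $c$ comes first, second or third. The permitted ballots form the Condorcet cycle
\[
\mathfrak{C}=\{c_1c_2c_3,\ c_2c_3c_1,\ c_3c_1c_2\}.
\]
An election is an element $e\in\mathfrak{C}^V$, and a SWF $F$ assigns a weak ordering of the candidates to each election. This choice of domain is known as condition CC.

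The relative election between $c_i$ and $c_j$ is the vector $\pi_{i,j}(e)=\big(e(v)(c_i)-e(v)(c_j)\big)_{v\in V}$, and the sum of its entries is its Borda margin. We record results as numbers: $F_{i,j}(e)$ is $1$, $0$ or $-1$ according as $c_i$ beats, ties with or loses to $c_j$ in $F(e)$. The family of $t$-element subsets of $V$, or $t$-slice, is written $V^{(t)}$, and $\sgn 0=0$.

\subsection{Summary of results}

Section \ref{sec:conditions} lists the conditions on SWFs and translates them into properties of a single set function. Maskin \cite{maskin} introduced MIIA in order to characterise the Borda rule, and Gendler treated finite, fully anonymous electorates in \cite{gendler0} before weakening anonymity in \cite{gendler}. Section \ref{sec:examples} shortens his construction of non-Borda SWFs when $3\nmid n$.

Section \ref{sec:main} proves the main theorem of \cite{gendler}: if $3\mid n$, then CC, MIIA, neutrality and transitive anonymity force an unweighted Borda rule (Corollary \ref{cor:main}). It can be read directly after section \ref{sec:conditions}. We keep Gendler's plan, which adapts Kalai's proof of Arrow's theorem \cite{kalai}: average over partitions of $V$ into equal thirds, and use transitivity to exclude the most negative eigenvalue. Each of the three steps that carry out this plan is replaced by a simpler one.
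\begin{enumerate}
\item In \cite{gendler}, a two-valued theorem is proved first, and ties are then handled by combining lower bounds for two indicator functions with an upper bound for a third. We average one quadratic inequality, which holds with or without ties.
\item The estimates in \cite{gendler} rest on a basis of harmonic polynomials and on the eigenspaces of the Johnson scheme, quoted from \cite{FG,filmus}. We need neither. An eigenvalue can be read off from a smallest set of voters with which its eigenfunction correlates.
\item To pass from the slice to the cube, \cite{gendler} reduces to the anonymous case and quotes a classification from \cite{gendler0}. We use a direct induction, splitting the complement of a set in half.
\end{enumerate}
The eigenvalues that appear are those of the Kneser graph \cite{lovasz}, and expanding disjointness by inclusion--exclusion is a classical device (see for example \cite{wilson}). Discarding the least eigenvalue for regular families also appears in work of Ihringer and Kupavskii \cite{IK}. These references are for credit only; no result from them is assumed.

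Section \ref{sec:approx} applies the same method when $3\nmid n$. On any Borda margin other than $\pm1$, a positively responsive SWF ties or agrees with the Borda rule with probability at least $\sqrt{77}/9>0.974$ (Corollary \ref{cor:approx}). The bound in \cite{gendler} is $\sqrt{75}/9+O(1/n)$.

\section{Conditions on SWFs and set functions}\label{sec:conditions}

\begin{defn}[Conditions on SWFs]
A SWF $F$ satisfies
\begin{itemize}
\item \emph{modified independence of irrelevant alternatives} (MIIA) if each $F_{i,j}(e)$ depends only on $\pi_{i,j}(e)$;
\item \emph{transitive anonymity} (TA) if it is invariant under some group acting transitively on $V$;
\item \emph{neutrality} (N) if, whenever relabelling the candidates turns an election into another permitted election, the result is relabelled in the same way;
\item the \emph{Pareto condition} (P) if $F_{i,j}(e)=1$ whenever all entries of $\pi_{i,j}(e)$ are positive;
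\item \emph{positive responsiveness} (PR) if $F_{i,j}(e)\geq F_{i,j}(e')$ whenever $\pi_{i,j}(e)\geq\pi_{i,j}(e')$ entrywise.
\end{itemize}
\end{defn}

\begin{defn}[Consistency]
A triple in $\{-1,0,1\}^3$ is consistent if it is $(0,0,0)$ or contains both $1$ and $-1$. A function $g:2^V\to\{-1,0,1\}$ is consistent if $(g(V_1),g(V_2),g(V_3))$ is consistent for every partition $V=V_1\sqcup V_2\sqcup V_3$, where parts may be empty.
\end{defn}

We identify an election with the partition $(V_1,V_2,V_3)$ in which $V_i$ is the set of voters who rank $c_i$ last. The following dictionary is Gendler's, and we include a proof.

\begin{lem}\label{lem:dictionary}
The formula $F_{i,i+1}(e)=g(V_i)$ gives a bijection between SWFs satisfying CC, MIIA and N, and consistent functions $g$. Under it, TA says that $g$ is invariant under a transitive group, P says that $g(\emptyset)=1$ and $g(V)=-1$, and PR says that $g$ is decreasing, meaning $g(U)\geq g(U')$ for $U\subseteq U'$.
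\end{lem}

\begin{proof}
The vector $\pi_{i,i+1}(e)$ equals $-2$ on $V_i$ and $1$ elsewhere. So MIIA says that $F_{i,i+1}(e)=g_i(V_i)$ for some functions $g_1,g_2,g_3$. Neutrality under rotations of the candidates says that $g_1=g_2=g_3$. Transpositions impose nothing, since they take every election out of the domain.

A weak ordering can be represented by real scores. Hence three results around the cycle come from a weak ordering exactly when they are the signs of three reals with sum zero, that is, when they are consistent. The last three claims follow from the description of $\pi_{i,i+1}(e)$.
\end{proof}

\subsection{Borda rules}

Given real weights $(w_v)_{v\in V}$, the Borda rule $B_w$ orders the candidates by their scores $\sum_v w_v\,e(v)(c_i)$. Writing $w(U)=\sum_{v\in U}w_v$, its set function is
\begin{equation}\label{eq:borda}
g(U)=\sgn\big(w(V)-3w(U)\big).
\end{equation}
The rule is \emph{unweighted} if $w$ is constant. Thus the unweighted rules are given by $g(U)=\varepsilon\sgn(n-3|U|)$, with $\varepsilon=1$ (the positive rule), $\varepsilon=-1$ (the negative rule) or $\varepsilon=0$ (the tie rule).

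A SWF is \emph{weakly Borda} if, for some $w\not\equiv0$, it reproduces every strict comparison made by $B_w$. It is \emph{strongly non-Borda} if it is neither weakly Borda nor the tie rule.

\section{Non-Borda SWFs from a single difference cover}\label{sec:examples}

Gendler showed that divisibility by three is needed by reversing the Borda rule on a cyclically invariant intersecting family. We use his idea, with one family that serves for both residues of $n$.

\begin{thm}[Gendler]
If $n\geq11$ and $3\nmid n$, then some strongly non-Borda SWF satisfies CC, MIIA, N, TA, P and PR.
\end{thm}

\begin{proof}
Write $n=3m\pm1$ with $m\geq4$, take $V=\mathbb{Z}_n$, and consider the $m$-set
\[
D=\{0,1\}\cup\{4,6,\dots,2m-2\}.
\]
Its differences include $0,\pm1,\dots,\pm(2m-2)$. These cover $\mathbb{Z}_n$ because $n\leq 4m-3$, so any two translates of $D$ meet. Let $g(U)=\sgn(n-3|U|)$, except that the sign is reversed when $U$ is a translate of $D$.

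In a partition of $V$, the three margins $n-3|V_i|$ are nonzero integers with sum zero. If no part is a translate of $D$, then $g$ takes both signs. Otherwise exactly one part is a translate. The other two margins then sum to $\pm1$, so they have opposite signs, and again $g$ takes both signs. Thus $g$ is consistent. It is translation invariant, and equals $1$ below the $m$-slice and $-1$ above it, so Lemma \ref{lem:dictionary} gives all six conditions.

This SWF is not the tie rule. If it were weakly Borda with weights $w$, then by \eqref{eq:borda} we would have $g(U)\big(w(V)-3w(U)\big)\geq0$ for every $U$. Taking $U=\emptyset$ gives $w(V)\geq0$, while summing over $U=D+j$ for $j\in\mathbb{Z}_n$ gives $-w(V)\geq0$. So $w(V)=0$. Singletons now give $w_v\leq 0$ for every $v$, whence $w\equiv0$, a contradiction.
\end{proof}

\section{With $3k$ voters every SWF is Borda}\label{sec:main}

In this section $n=3k$, and $(X,Y,Z)$ is a uniformly random ordered partition of $V$ into three $k$-sets. For real functions $f,h$ on a slice and a set $S\subseteq V$ we put
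\[
\langle f,h\rangle=\E\big[f(U)h(U)\big],\qquad f[S]=\E\big[f(U)\one_{S\subseteq U}\big],
\]
where $U$ is uniform on that slice. In particular $f[\emptyset]$ is the mean of $f$. As in \cite{gendler}, transitivity is used only through the following property.

\begin{defn}[Egalitarian]
A real function $f$ on a slice is egalitarian if $f[\{v\}]$ is the same for every voter $v$.
\end{defn}

A function invariant under a transitive group is egalitarian, and adding a constant preserves the property. We first show that equal thirds always produce a tie.

\begin{thm}\label{thm:slice}
If $g:V^{(k)}\to\{-1,0,1\}$ is egalitarian and $(g(X),g(Y),g(Z))$ is always consistent, then $g\equiv0$.
\end{thm}

The reason is that consistency forces $\E[g(X)g(Y)]\leq-\frac13\|g\|^2$, which is more negative than the next lemma allows.

\begin{lem}\label{lem:correlation}
If $f:V^{(k)}\to\mathbb{R}$ is egalitarian with mean zero, then $\E[f(X)f(Y)]\geq-\frac18\|f\|^2$.
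\end{lem}

\begin{proof}
Let $H$ be the space of such functions. Since $\sum_v f[\{v\}]=kf[\emptyset]$, we have
\[
H=\{f: f[S]=0\text{ whenever }|S|\leq1\}.
\]
Let $Tf(U)$ be the average of $f$ over the $k$-sets disjoint from $U$. Then $\langle h,Tf\rangle=\E[h(X)f(Y)]$, so $T$ is self-adjoint.

Fix a set $S$ of size $d\leq k$. Given $Y$, the probability that $S\subseteq X$ is zero if $S$ meets $Y$, and otherwise it is
\[
p_d=\prod_{i=0}^{d-1}\frac{k-i}{2k-i}\leq2^{-d}.
\]
So for any $f$, inclusion--exclusion gives
\begin{equation}\label{eq:key}
(Tf)[S]=\E\big[f(Y)\one_{S\subseteq X}\big]=p_d\,\E\big[f(Y)\one_{S\cap Y=\emptyset}\big]=p_d\sum_{R\subseteq S}(-1)^{|R|}f[R].
\end{equation}
In particular $T$ maps $H$ into itself, and it is enough to show that its eigenvalues on $H$ are at least $-\frac18$.

Suppose that $Tf=\lambda f$ with $0\neq f\in H$. Choose a smallest set $S$ with $f[S]\neq0$. Any $k$-set in the support of $f$ has $f[S]\neq0$, so a smallest one exists, and its size $d$ satisfies $2\leq d\leq k$. Only the term $R=S$ survives in \eqref{eq:key}, and therefore $\lambda=(-1)^dp_d$. This is positive if $d=2$, and at least $-\frac18$ if $d\geq3$.
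\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
Write $(x,y,z)=(g(X),g(Y),g(Z))$. A consistent triple is either zero or a permutation of some $(1,-1,u)$, in which case $xy+yz+zx=-1$. Either way,
\[
Q:=xy+yz+zx+\tfrac13(x^2+y^2+z^2)\leq0.
\]
Let $\mu$ be the mean of $g$. Lemma \ref{lem:correlation}, applied to $g-\mu$, gives $\E[xy]\geq\mu^2-\frac18(\|g\|^2-\mu^2)$. By the symmetry of the three parts,
\begin{equation}\label{eq:average}
\E[Q]=3\,\E[xy]+\|g\|^2\geq\tfrac58\|g\|^2+\tfrac{27}{8}\mu^2.
\end{equation}
Since $Q\leq0$, we conclude that $g\equiv0$.
\end{proof}

\subsection{From the slice to the cube}

\begin{thm}\label{thm:cube}
If $g:2^V\to\{-1,0,1\}$ is consistent, and egalitarian on $V^{(k)}$, then there is $\varepsilon\in\{-1,0,1\}$ such that $g(U)=\varepsilon\sgn(k-|U|)$ for all $U$.
\end{thm}

\begin{proof}
Two rules follow from the definition of a consistent triple.
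\begin{enumerate}
\item[(a)] If one entry is $0$, the other two are negatives of each other.
\item[(b)] If two entries equal $u$, the third is $-u$.
\end{enumerate}
By Theorem \ref{thm:slice}, $g$ vanishes on $k$-sets. So by (a), disjoint sets of sizes $k-1$ and $k+1$ have opposite values. Any two $(k-1)$-sets are disjoint from a common $(k+1)$-set, so $g$ has a constant value $\varepsilon$ on $V^{(k-1)}$. It therefore equals $-\varepsilon$ on $V^{(k+1)}$.

Now let $|U|=k+j$ with $|j|\geq2$, and induct on $|j|$. Split $V\setminus U$ into parts of sizes $k-\lfloor j/2\rfloor$ and $k-\lceil j/2\rceil$. Both $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ have the same sign as $j$ and smaller absolute value, so both parts have value $\varepsilon\sgn j$. By (b), $g(U)=-\varepsilon\sgn j$.
\end{proof}

The main theorem follows.

\begin{cor}[Gendler]\label{cor:main}
When $3\mid n$, the only SWFs satisfying CC, MIIA, N and TA are the unweighted Borda rules.
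\end{cor}

\begin{proof}
The function $g$ of Lemma \ref{lem:dictionary} is consistent, and by TA it is egalitarian on $V^{(k)}$. Theorem \ref{thm:cube} shows that it is \eqref{eq:borda} with $w\equiv\varepsilon$.
\end{proof}

\begin{rem}
The quantitative slice theorem of \cite{gendler} also follows, because \eqref{eq:average} does not use consistency. Gendler gives weight $1$, $\frac12$ or $\frac16$ to an inconsistent triple with zero, one or two ties, and weight $0$ to a consistent one. On the inconsistent triples $Q/4$ equals $1$, $\frac5{12}$ or $\frac1{12}$ respectively. So if a proportion $\tau$ of the $k$-sets are ties, the expected weight is at least $\frac1{32}\big(5(1-\tau)+27\mu^2\big)$. The bound in \cite{gendler} has $5-3\tau$ in place of $5$.
\end{rem}

\section{On other electorates SWFs are close to Borda}\label{sec:approx}

Now let $n=3k+1$ or $n=3k+2$, with $k\geq1$. Write $n=2m+\ell$ where $\{m,\ell\}=\{k,k+1\}$, and let $(X,Y,Z)$ be a uniformly random partition of $V$ with sizes $(m,m,\ell)$. The only size $t$ with $|n-3t|\leq1$ is $t=m$. We begin with the counterpart of Lemma \ref{lem:correlation}. The numbers $q_d$ in its proof are the normalised squared singular values of a bipartite Kneser graph, which can also be found in \cite{CEFL}.

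\begin{lem}\label{lem:twoslices}
If $f:V^{(m)}\to\mathbb{R}$ is egalitarian with mean zero, and $h:V^{(\ell)}\to\mathbb{R}$ is arbitrary, then
\[
\E[f(X)f(Y)]+2\,\E[f(X)h(Z)]\geq-\tfrac16\|f\|^2-\tfrac38\|h\|^2.
\]
\end{lem}

\begin{proof}
For $s,t\in\{m,\ell\}$, a function $\phi$ on $V^{(t)}$ and an $s$-set $U$, let $T_{s,t}\phi(U)$ be the average of $\phi$ over the $t$-sets disjoint from $U$. The adjoint of $T_{s,t}$ is $T_{t,s}$. Completing the square gives
\[
2\,\E[f(X)h(Z)]=2\langle T_{\ell,m}f,h\rangle\geq-\tfrac83\|T_{\ell,m}f\|^2-\tfrac38\|h\|^2.
\]
It remains to show that $\langle f,Mf\rangle\geq-\frac16\|f\|^2$ for the self-adjoint operator $M=T_{m,m}-\frac83T_{m,\ell}T_{\ell,m}$.

For $|S|=d\leq m$, the computation in \eqref{eq:key} now reads
\[
(T_{s,t}\phi)[S]=\Bigg(\prod_{i=0}^{d-1}\frac{s-i}{n-t-i}\Bigg)\sum_{R\subseteq S}(-1)^{|R|}\phi[R].
\]
So if $\phi[R]=0$ for all $|R|<d$, then the same holds for $T_{s,t}\phi$, and only $R=S$ contributes to the sum. The identity also shows that $M$ preserves the space of egalitarian functions with mean zero. For an eigenfunction $\phi$ in that space, take a smallest $S$ with $\phi[S]\neq0$, as before. Then $2\leq d\leq m$, and the eigenvalue is $\lambda=(-1)^dp_d-\frac83q_d$, where now
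\[
p_d=\prod_{i=0}^{d-1}\frac{m-i}{2k+1-i},\qquad
q_d=\prod_{i=0}^{d-1}\frac{m-i}{2m-i}\cdot\frac{\ell-i}{2k+1-i}.
\]
For $1\leq i<m$, each of these three fractions lies in $[0,\frac12]$. Moreover
\[
q_2\leq\frac{k^2-1}{4(4k^2-1)}\leq\frac1{16},\qquad
p_3\leq\frac{k^2-1}{2(4k^2-1)}\leq\frac18.
\]
Hence $\lambda\geq-\frac83\cdot\frac1{16}=-\frac16$ if $d=2$, and $\lambda\geq-\frac18-\frac83\cdot\frac1{64}=-\frac16$ if $d\geq3$.
\end{proof}

Call a set $U$ \emph{reversed} if $g(U)=-\sgn(n-3|U|)$, and let $r_t$ be the proportion of $t$-sets which are reversed. Put $\delta=1-\sqrt{77}/9<0.026$.

\begin{thm}\label{thm:approx}
Let $g$ be consistent and decreasing, and suppose that $\one_{g=1}$ and $\one_{g=-1}$ are egalitarian on $V^{(k)}$ and on $V^{(k+1)}$. Then $r_t\leq\delta$ for every $t\neq m$. If $t$ lies on the same side of $n/3$ as $\ell$, then $r_t\leq\delta/2$.
\end{thm}

\begin{proof}
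Obtain $g'$ from $g$ by changing zeros to $1$ on $k$-sets and to $-1$ on $(k+1)$-sets. Then $g'$ is egalitarian on each of these slices. The triple $(x,y,z)=(g'(X),g'(Y),g'(Z))$ contains both signs: either $g$ already takes both signs on the parts, or it vanishes on all three, and both sizes occur among them. So $xy+yz+zx=-1$.

Put $\mu=\E[x]$ and $\nu=\E[z]$. Lemma \ref{lem:twoslices}, with $f=g'-\mu$ and $h=g'-\nu$, gives
\[
-1=\E[xy]+2\,\E[xz]\geq\mu^2+2\mu\nu-\tfrac16(1-\mu^2)-\tfrac38(1-\nu^2).
\]
Rearranging,
\[
-\tfrac{11}{24}\geq\tfrac76\mu^2+2\mu\nu+\tfrac38\nu^2=\tfrac76\big(\mu+\tfrac67\nu\big)^2-\tfrac{27}{56}\nu^2.
\]
It follows that $\mu\nu<0$ and $\nu^2\geq77/81$.

Adding a random new voter to a uniform $t$-set produces a uniform $(t+1)$-set. As $g$ is decreasing, this has two consequences. First, $r_t$ cannot increase as $t$ moves away from $n/3$ on either side. Second, the mean of $g'$ on $V^{(k)}$ is at least its mean on $V^{(k+1)}$. These two means have opposite signs, so $\nu$ has the sign $\sigma=\sgn(n-3\ell)$. Hence
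\[
r_\ell=\Pr[z=-\sigma]=\tfrac12(1-|\nu|)\leq\delta/2,
\]
which deals with every $t$ on the same side of $n/3$ as $\ell$.

On the other side, the nearest size apart from $m$ is $\ell'=n-2\ell$. Take a uniformly random partition with sizes $(\ell',\ell,\ell)$. If its first part is reversed, then that part has value $\sigma$. By consistency another part has value $-\sigma$, and so is reversed too. Thus $r_{\ell'}\leq2r_\ell\leq\delta$, which deals with the remaining sizes.
\end{proof}

\begin{cor}\label{cor:approx}
Suppose that $n\geq4$ and $3\nmid n$, and that $F$ satisfies CC, MIIA, N, TA and PR. Fix an attainable Borda margin $d$ with $|d|>1$, and choose a relative election of margin $d$ uniformly at random. With probability at least $\sqrt{77}/9$, its result under $F$ is $\sgn d$ or a tie.
\end{cor}

\begin{proof}
Margins of $c_i$ over $c_{i+1}$ are congruent to $n$ modulo $3$, and margins of $c_{i+1}$ over $c_i$ are congruent to $-n$. These residues differ. So after exchanging the two candidates if necessary, the relative elections of margin $d$ correspond to the $t$-sets with $n-3t=d$. Here $t\neq m$, so Lemma \ref{lem:dictionary} and Theorem \ref{thm:approx} give the result.
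\end{proof}

Gendler conjectures that this probability is in fact $1$. The argument above does not settle that conjecture.

\begin{thebibliography}{10}

\bibitem{CEFL}
H.~T. Chau, D.~Ellis, E.~Friedgut and N.~Lifshitz, \emph{On the maximum degree of induced subgraphs of the Kneser graph}, arXiv:2312.06370 (2023).

\bibitem{filmus}
Y.~Filmus, \emph{An orthogonal basis for functions over a slice of the Boolean hypercube}, Electron. J. Combin. 23 (2016), P1.23.

\bibitem{FG}
P.~Frankl and R.~L. Graham, \emph{Old and new proofs of the Erd\H{o}s--Ko--Rado theorem}, Sichuan Daxue Xuebao 26 (1989), 112--122.

\bibitem{gendler0}
G.~Gendler, \emph{Non-Borda elections under relaxed IIA conditions}, arXiv:2408.12661 (2024).

\bibitem{gendler}
G.~Gendler, \emph{Condorcet cycle elections with influential voting blocs}, arXiv:2409.12340 (2024).

\bibitem{IK}
F.~Ihringer and A.~Kupavskii, \emph{Regular intersecting families}, arXiv:1709.10462 (2017).

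\bibitem{kalai}
G.~Kalai, \emph{A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem}, Adv. in Appl. Math. 29 (2002), 412--426.

\bibitem{lovasz}
L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{maskin}
E.~Maskin, \emph{Borda's rule and Arrow's independence condition}, J. Polit. Econ. 133 (2025), 385--420.

\bibitem{wilson}
R.~M. Wilson, \emph{The exact bound in the Erd\H{o}s--Ko--Rado theorem}, Combinatorica 4 (1984), 247--257.

\end{thebibliography}

\end{document}
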